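\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Perturbed peakons in the Novikov equation]{Stability, instability and blow-up of perturbed peakons in the Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peakons of the Novikov equation are known to be unstable in $W^{1,\infty}$, and some arbitrarily small perturbations are known to blow up. We decide the fate of every small perturbation in a class of single-peaked functions. The sign and support of the initial momentum determine whether the solution stays $W^{1,\infty}$-close to the peakon, exists globally but moves away from it, or blows up in finite time. Blow-up occurs on an open dense set, and for every nonzero $C^2$ perturbation with compact support. The proof rests on a sign rigidity theorem for global Lipschitz solutions, which extends a recent wave breaking criterion of Liu, Luo and Yin from smooth data to momenta that are only distributions.
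\end{abstract}

\maketitle

\section{Introduction}

The Novikov equation \cite{Nov}
\begin{equation}\label{novikov}
u_t-u_{xxt}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx}
\end{equation}
is an integrable relative of the Camassa--Holm equation with cubic nonlinearity \cite{HW}. In terms of the momentum $m=u-u_{xx}$ it reads
\[
m_t+u^2m_x+3uu_xm=0 .
\]
Its peakons are the traveling waves $\sqrt c\,\varphi(x-ct)$, where $\varphi(x)=e^{-|x|}$. By scaling we take $c=1$. Since $\varphi$ has a corner, we use the nonlocal form
\begin{equation}\label{weak}
u_t+u^2u_x+\tfrac12\varphi_x*\big(\tfrac32uu_x^2+u^3\big)+\tfrac14\varphi*u_x^3=0,\qquad u|_{t=0}=u_0,
\end{equation}
in the space
\[
X=H^1(\R)\cap W^{1,\infty}(\R),\qquad \|v\|_X=\|v\|_{H^1}+\|v_x\|_{L^\infty}.
\]
A \emph{solution} is a function in $C([0,T);H^1)\cap L^\infty_{\rm loc}([0,T);W^{1,\infty})$ that satisfies \eqref{weak} in the sense of distributions. Every $u_0\in X$ has a unique maximal solution, whose lifespan we denote by $T$. If $T<\infty$, then $u$ stays bounded and $\|u_x(t)\|_{L^\infty}\to\infty$ as $t\to T$ (Section~\ref{sec:char}). The initial momentum $m_0=u_0-u_0''$ is in general only a distribution, and inequalities for it are meant in that sense.

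\subsection{Previous works}

Data with $m_0\ge0$ give global solutions \cite{WY}. Within this class peakons are orbitally \cite{LLQ} and asymptotically \cite{Pal} stable in $H^1$. Without a sign condition there are global conservative solutions in $H^1\cap W^{1,4}$ \cite{CCL}, but they need not remain Lipschitz. Sufficient conditions for the breaking of smooth solutions were found in \cite{JN,CGLQ}. Multipeakon solutions were computed in \cite{HLS}, and those of mixed sign were studied in \cite{KL}.

Following work of Natali and Pelinovsky \cite{NP} on the Camassa--Holm equation, Chen and Pelinovsky showed that $H^1$ stability does not control the slope. See also \cite{Laf} for the spectrum of the linearized operator. \medskip

\noindent{\bf Theorem A} (\cite[Theorem 1.2]{CP}).
{\it For every $\delta>0$ there is a datum $u_0\in X$, of class $C^1$ away from the origin, with $\|u_0-\varphi\|_X<\delta$, whose solution satisfies $\|u_x(t_0)-\varphi_x(\cdot-a(t_0))\|_{L^\infty}>1$ at some time $t_0$. Here $a(t)$ is the position of the corner. Some such data have $T<\infty$.} \medskip

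The data in Theorem A are chosen to be steeper than $\varphi$ immediately to the right of the corner. The theorem leaves open what other perturbations do.

For smooth data the question of global existence has very recently been settled by Liu, Luo and Yin. Their result is the counterpart of McKean's theorem \cite{McK} for the Camassa--Holm equation; see also \cite{LYY}. \medskip

\noindent{\bf Theorem B} (\cite[Theorem 1.1]{LLY}).
{\it Let $u_0\in H^s(\R)$ with $s>5/2$. The solution is global if and only if $m_0$ does not change sign.} \medskip

Theorem B does not apply to perturbations of $\varphi$ that keep the corner, since their momentum contains a Dirac mass. As we shall see, its conclusion is false for them.

\subsection{Main results and methodology}

Our aim is to replace the examples of Theorem A by a classification. We first prove a version of Theorem B for Lipschitz data. We assume the mild decay condition
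\begin{equation}\label{tail}
\sum_{k\in\mathbb Z}\|u_0'\|_{L^4(k,k+1)}^2<\infty,
\end{equation}
which holds, for instance, if $u_0\in X$ is of class $H^{5/4}$ outside a bounded interval. Set
\[
\Sigma=\operatorname{supp}m_0,\qquad s_*=\sup\{b\in\R:\ \Sigma\cap(b,\infty)\text{ is an infinite set}\}\in[-\infty,\infty].
\]
To the right of $s_*$ the momentum consists of isolated point masses.

\begin{theorem}[Sign rigidity]\label{thm:sign}
Let $u_0\in X$ satisfy \eqref{tail}, and suppose that $T=\infty$. If $m_0\ge\kappa$ on a nonempty interval $(b_1,b_2)$ for some constant $\kappa>0$, then $m_0\ge0$ on $(b_1,s_*)$. The same holds with $-m_0$ in place of $m_0$.
\end{theorem}

That $m_0$ is a measure on $(b_1,s_*)$ is part of the conclusion. Theorem~\ref{thm:sign} contains the blow-up assertion of Theorem B; see Corollary~\ref{cor}(c).

Next let $\Pa$ be the set of $u_0\in X$ such that
\begin{itemize}
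\item $u_0$ satisfies \eqref{tail} and is $C^1$ on $(-\infty,0]$ and on $[0,\infty)$;
\item on $(-\infty,0)$ the momentum $m_0$ is a locally Riemann integrable function, for example a continuous one.
\end{itemize}
No second derivative is required ahead of the corner. The corner travels along the characteristic $\dot a=u^2(t,a)$, $a(0)=0$.

\begin{theorem}[Classification]\label{thm:main}
There are $\delta_0,C>0$ such that for every $u_0\in\Pa$ with $\delta:=\|u_0-\varphi\|_X<\delta_0$ exactly one of the following holds.
\begin{enumerate}
\item[(i)] \emph{Stability.} The momentum $m_0$ vanishes on $(0,\infty)$ and does not change sign on $(-\infty,0)$. Then $T=\infty$ and
\[
\sup_{t\ge0}\|u(t)-\varphi(\cdot-a(t))\|_X\le C\delta .
\]
\item[(ii)] \emph{Instability without blow-up.} We have $m_0\ge0$ on $\R$ and $m_0\not\equiv0$ on $(0,\infty)$. Then $T=\infty$ and
\begin{equation}\label{depart}
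\liminf_{t\to\infty}\ \inf_{\xi\in\R}\|u_x(t)-\varphi_x(\cdot-\xi)\|_{L^\infty}\ge1 .
\end{equation}
\item[(iii)] \emph{Blow-up.} The momentum is as in neither (i) nor (ii). Then $T<\infty$.
\end{enumerate}
Assertions (ii) and (iii) hold without smallness for all $u_0\in\Pa$ with $u_0'(0^-)>u_0'(0^+)$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] The data with $T<\infty$ form an open dense subset of $\{u_0\in\Pa:\|u_0-\varphi\|_X<\delta_0\}$ in the norm of $X$.
\item[(b)] For every nonzero $v_0\in C^2_c(\R)$, the solution with datum $\varphi+v_0$ blows up in finite time.
\item[(c)] Let $u_0\in X$ satisfy \eqref{tail}, and let $m_0$ be a locally Riemann integrable function on $\R$. Then $T=\infty$ if and only if $m_0\ge0$ or $m_0\le0$.
\end{enumerate}
\end{corollary}

The proof has a linear and a nonlinear part. In Section~\ref{sec:lin} we show that, for a global solution, the energy to the left of any characteristic starting below $s_*$ tends to zero. This statement, and the plan of proving it by a distance formula and a theorem of Liv\v sic, are due to Liu, Luo and Yin \cite{LLY} in the smooth case. Their proof uses $m_0\in L^2$ and an interval on which $m_0$ is continuous and nonzero. We work instead with a form of the Lax operator that involves only $u$ and $u_x$, and we supply the spectral estimates at this regularity.

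In Section~\ref{sec:nonlin} we deduce the sign of the momentum. An interval of positive momentum eventually makes $u-u_x$ positive, and this positivity spreads to the right; these two ideas also come from \cite{LLY}. There the contradiction is reached on an interval of negative momentum. For Lipschitz data no such interval need exist. The main new ingredients are two quantities that increase in time and contain no second derivative of $u$. The first, $\Lambda$ in Lemma~\ref{lem:mono}, detects any failure of $m_0\ge0$ inside a region where $u-u_x>0$. The second, $\Xi$ in Lemma~\ref{lem:cross}, carries positivity across a jump of $u_x$.

\begin{remark}
Case (i) includes global solutions with negative momentum behind a positive Dirac mass. So Theorem B fails for peaked data, and $s_*$ cannot be replaced by $+\infty$ in Theorem~\ref{thm:sign}.
\end{remark}

\begin{remark}
In case (ii) the height $u(t,a(t))$ of the corner tends to zero, by Proposition~\ref{prop:decay}. Orbital stability in $H^1$ must therefore be centered at the maximum of $u$ and not at the corner. In particular, the estimate centered at $a(t)$ in Theorem 3.9 of the arXiv version of \cite{CP} cannot hold for all time for these data. We do not use it.
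\end{remark}

\begin{remark}
We do not know whether \eqref{tail}, or the regularity of $m_0$ behind the corner, can be dropped from Theorem~\ref{thm:main}. The latter is used only to find intervals to which Theorem~\ref{thm:sign} applies. Without it, the proof still shows that $m_0\not\equiv0$ on $(0,\infty)$ implies either blow-up or \eqref{depart}.
\end{remark}

\section{Linear analysis}\label{sec:lin}

Along characteristics the equation produces two linear problems: a $2\times2$ system at each label, and an isospectral flow on $L^2(\R)$. We derive both and use the second to prove decay of the energy behind a characteristic.

\subsection{The system along characteristics}\label{sec:char}

Set $w=u-u_x$ and
\[
I_+(x)=\int_{-\infty}^xe^{y-x}(u-u_y)^3\,dy,\qquad I_-(x)=\int_x^\infty e^{x-y}(u+u_y)^3\,dy .
\]
Since $\frac32uu_x^2+u^3\mp\frac12u_x^3=\frac12(u\mp u_x)^3+\frac12(1\pm\partial_x)u^3$, equation \eqref{weak} is equivalent to
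\begin{equation}\label{weak2}
u_t+u^2u_x=\tfrac14(I_+-I_-).
\end{equation}
The following lemma is proved as for the Camassa--Holm equation \cite{DKT,LPS}.

\begin{lemma}\label{lem:lwp}
Every $u_0\in X$ has a unique maximal solution, and $T$ is bounded below in terms of $\|u_0\|_X$. The characteristics
\[
q_t=u^2(t,q),\qquad q(0,s)=s,
\]
define increasing bi-Lipschitz maps $q(t,\cdot)$ of $\R$, and $t\mapsto(q-s,u(t,q))$ is $C^1$ with values in $W^{1,\infty}\times X$.
\end{lemma}

\begin{proof}
For any solution the right side of \eqref{weak2} is continuous, and bounded on compact time intervals. Hence $u$ is locally Lipschitz in $(t,x)$, the flow is bi-Lipschitz, and $Y=u(t,q)$ satisfies
\begin{equation}\label{lagr}
q_t=Y^2,\qquad Y_t=\tfrac14(J_+-J_-),
\end{equation}
where
\[
J_\pm(s)=\int_{\pm(s-r)>0}e^{-|q(s)-q(r)|}\big[(Y\mp Y_s/q_s)^3q_s\big](r)\,dr .
\]
No derivative is lost in \eqref{lagr}, because
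\begin{equation}\label{Js}
\partial_sJ_\pm=\pm q_s\big((Y\mp Y_s/q_s)^3-J_\pm\big).
\end{equation}
If $q_s\ge c>0$, the kernels are bounded by $e^{-c|s-r|}$. By Young's inequality, the right side of \eqref{lagr} is then a Lipschitz function of $(q-s,Y)$ on bounded subsets of $W^{1,\infty}\times X$. Picard's theorem gives a $C^1$ solution of \eqref{lagr} for a time depending only on $\|u_0\|_X$, and $Y\circ q^{-1}$ solves \eqref{weak2}. Gronwall's inequality for the time-integrated form of \eqref{lagr} gives uniqueness.
\end{proof}

From \eqref{lagr} and \eqref{Js} we obtain, along almost every characteristic,
\begin{equation}\label{w-eq}
\frac{d}{dt}q_s=2uu_xq_s,\qquad \frac{d}{dt}w=\tfrac12I_+-\tfrac12u(u+u_x)w .
\end{equation}
The second identity appears in \cite{CGLQ} for smooth solutions. With $u$, $w$ and $I_+$ evaluated at $(t,q(t,s))$, define
\[
\chi=e^{-q/2}q_s^{1/4},\qquad B=e^{q}w,\qquad \beta=B\chi,\qquad \rho=\chi\beta=q_s^{1/2}w,
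\]
\[
U=e^{-q}u=\int_s^\infty B\chi^4\,dr,\qquad G=e^{q}I_+=\int_{-\infty}^sB^3\chi^4\,dr .
\]
Then \eqref{w-eq} becomes the linear system
\begin{equation}\label{system}
\chi_t=-\tfrac12U\beta,\qquad \beta_t=\tfrac12G\chi .
\end{equation}
It implies
\begin{equation}\label{riccati}
B_t=\tfrac12(UB^2+G)
\end{equation}
and
\begin{equation}\label{squares}
(\chi^2)_t=-U\rho,\qquad (\beta^2)_t=G\rho,\qquad \rho_t=\tfrac12(G\chi^2-U\beta^2).
\end{equation}
Since $U_s=-\beta\chi^3$ and $G_s=\beta^3\chi$, we also have
\begin{equation}\label{laws}
(\rho^2)_t=-(UG)_s,\qquad (\beta^3\chi)_t=\tfrac32G\rho^2-\tfrac12U\beta^4,\qquad (\beta^4)_t=(G^2)_s .
\end{equation}
The product $UG=uI_+$ vanishes at $\pm\infty$, so $\|u\|_{H^1}=\|w\|_{L^2}=\|\rho\|_{L^2}$ is conserved. Together with Lemma~\ref{lem:lwp}, this shows that $T<\infty$ forces $\|u_x(t)\|_{L^\infty}\to\infty$.

Fix a set of labels $s$ of full measure on which \eqref{system} holds for all $t<T$, and on which $\chi$, $1/\chi$ and $\beta$ are bounded when $(t,s)$ ranges over a compact set. We call these labels \emph{regular}. The coefficients $U$ and $G$ are defined at every label, are continuous, and are locally Lipschitz in $s$. By \eqref{riccati} and Gronwall's inequality,
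\begin{equation}\label{gronwall}
|B(t,s)-B(t,r)|\le C\big(|B(t_0,s)-B(t_0,r)|+|s-r|\big)
\end{equation}
for $t,t_0$ in a compact subset of $[0,T)$ and regular $s,r$ in a bounded interval. In particular, continuity of $u_x$ propagates along characteristics.

Suppose that regular labels $s_n$ tend to $s$ and that $B(t_0,s_n)$ converges for one $t_0$. By \eqref{gronwall}, $B(t,s_n)$ then converges for every $t<T$. The limit $\ell(t)$ solves \eqref{riccati} with the coefficients $U(t,s)$ and $G(t,s)$. We call $\ell$ a \emph{limit slope at $s$}.

\subsection{Transport of the sign}

Because $(e^xw)_x=e^xm$, the momentum is nonnegative on an interval exactly when $B$ is nondecreasing on the corresponding labels, after modification on a null set.

\begin{lemma}\label{lem:transport}
Let $J$ be an open interval. If $B(t_0,\cdot)$ is nondecreasing on $J$ for one $t_0\in[0,T)$, then $B(t,\cdot)$ is nondecreasing on $J$ for all $t\in[0,T)$, and $\chi^2B_s$ is independent of $t$ almost everywhere on $J$.
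\end{lemma}

\begin{proof}
Let subscripts denote values at regular labels $s_1<s_2$ in a compact part of $J$. Put $D=\chi_1\chi_2(B_2-B_1)$. By \eqref{system},
\[
D_t=\tfrac12\chi_1\chi_2\big[G_2-G_1+B_1B_2(U_2-U_1)\big]=\tfrac12\chi_1\chi_2\int_{s_1}^{s_2}B(B^2-B_1B_2)\chi^4\,ds .
\]
The monotonicity at time $t_0$ and \eqref{gronwall} give
\begin{equation}\label{D}
|D(t)-D(t_0)|\le C(s_2-s_1)\big(B(t_0,s_2)-B(t_0,s_1)+s_2-s_1\big).
\end{equation}
Since $D(t_0)\ge0$, the increment $B(t,s_2)-B(t,s_1)$ is bounded below by a constant times the negative of the right side. Summing over partitions with mesh tending to zero shows that $B(t,\cdot)$ is nondecreasing.

By \eqref{gronwall} and $\chi_t=-\frac12UB\chi$, the function $\chi(t,\cdot)$ is continuous wherever $B(0,\cdot)$ is. Dividing \eqref{D} by $s_2-s_1$ and letting $s_2\to s_1$ gives the last assertion.
\end{proof}

The symmetry $u\mapsto-u$ gives the same result for nonincreasing $B$, and hence for constant $B$.

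\subsection{The Lax operator}

On $L^2(\R,ds)$ define
\[
Af=\rho\int_s^\infty\rho f\,dr,\qquad Sf=\chi^2\int_{-\infty}^s\beta^2f\,dr,\qquad K=A+\tfrac12(S-S^*).
\]
These operators are Hilbert--Schmidt, with $\|S\|_{HS}^2=\frac12\|w\|_{L^4}^4$. They are $C^1$ in $t$ by Lemma~\ref{lem:lwp}. Moreover
\begin{equation}\label{rankone}
K+K^*=\langle\cdot,\rho\rangle\rho .
\end{equation}
We write $K_0$ and $\rho_0$ for the values at $t=0$.

\begin{lemma}\label{lem:lax}
There are orthogonal operators $W(t)$ such that $\rho=W\rho_0$ and $K=WK_0W^*$. The operator $P=We^{-tK_0}$ solves $P_t=-AP$, $P(0)=I$. Moreover $\|w(t)\|_{L^4}^4\le8\|K_0\|_{HS}^2$.
\end{lemma}

\begin{proof}
Let subscripts denote values at $s_1$ and $s_2$. The kernel of $K$ is $\frac12\chi_1^2\beta_2^2$ for $s_1>s_2$, and $\rho_1\rho_2-\frac12\beta_1^2\chi_2^2$ for $s_1<s_2$. The kernels of $SA-AS$ and $S^*A-AS^*$ are, respectively,
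\[
\chi_1^2\rho_2\,G(\min(s_1,s_2))-\rho_1\beta_2^2\,U(\max(s_1,s_2))
\]
and
\[
\mathbf 1_{s_1<s_2}\big[\beta_1^2\rho_2(U_1-U_2)-\rho_1\chi_2^2(G_2-G_1)\big].
\]
Half their difference is the kernel of $KA-AK$. By \eqref{squares} it equals the time derivative of the kernel of $K$, on each side of the diagonal. Thus $K_t=[K-A,K]$.

Let $W_t=(K-A)W$ with $W(0)=I$. Since $K-A=\frac12(S-S^*)$ is skew, $W$ is orthogonal, and $K=WK_0W^*$. The last equation in \eqref{squares} says that $\rho_t=(K-A)\rho$, so $\rho=W\rho_0$. Next, $P_t=(K-A)P-KP=-AP$. Finally, the part of the kernel of $K$ below the diagonal is that of $S/2$, so $\|K\|_{HS}^2\ge\frac18\|w\|_{L^4}^4$.
\end{proof}

At $t=0$ we have $\chi^2=e^{-s}$, $\rho_0=w_0:=u_0-u_0'$ and $B=e^sw_0$. For $f\in L^2$ put
\[
f_1=\int_{-\infty}^s\beta^2f\,dr,\qquad f_2=\int_s^\infty\chi^2f\,dr,\qquad f_3=\int_s^\infty\rho f\,dr .
\]
Then
\begin{equation}\label{Kf}
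2K_0f=\chi^2\big(f_1-B^2f_2+2Bf_3\big).
\end{equation}
On an interval where $B$ is constant, the bracket has derivative zero. So $K_0f$ is a multiple of $\chi^2$ on every interval that does not meet $\Sigma$. This observation is the basis of the next two lemmas. From now on we complexify $L^2$, and $\sigma_n$ denotes the $n$th singular value.

\begin{lemma}\label{lem:complete}
If \eqref{tail} holds, then $\rho_0$ lies in the closed span $\W$ of the generalized eigenvectors of $K_0^*$ for eigenvalues with positive real part.
\end{lemma}

\begin{proof}
We first show that $n\sigma_n(K_0)\to0$. Consider
\[
A_{p,r}f=p\int_s^\infty rf,\qquad S_gf=\int_{-\infty}^se^{y-s}g(y)f(y)\,dy,
\]
so that $K_0=A_{w_0,w_0}+\frac12(S_{w_0^2}-S_{w_0^2}^*)$.

Split $\R$ into $n$ intervals on each of which $p^2/\|p\|_2^2+r^2/\|r\|_2^2$ has integral $2/n$. The diagonal blocks of $A_{p,r}$ have norm at most $\|p\|_2\|r\|_2/n$, and the remainder has rank at most $n$. Hence
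\begin{equation}\label{svA}
\sigma_{n+1}(A_{p,r})\le\|p\|_2\|r\|_2/n .
\end{equation}

Next, $S_g^*f=g\phi$, where $\phi-\phi'=f$ and $\|\phi\|_{H^1}=\|f\|_2$. Let $g_k=\|g\|_{L^2(k,k+1)}$, and normalize $\sum g_k=1$. If $g_k\le1/n$, then $\|g\phi\|_{L^2(k,k+1)}\le\frac2n\|\phi\|_{H^1(k,k+1)}$. If $g_k>1/n$, split $(k,k+1)$ into $n_k=\lceil ng_k\rceil$ intervals $J$ with $|J|+g_k^{-2}\int_Jg^2=2/n_k$. Then $|J|\int_Jg^2\le n^{-2}$. So $\|g\phi\|_{L^2(J)}\le\frac1n\|\phi'\|_{L^2(J)}$ whenever $\phi$ vanishes at the left endpoint of $J$. This imposes at most $2n$ linear conditions on $f$ in total. Hence
\begin{equation}\label{svS}
\sigma_{2n+1}(S_g)\le\frac2n\sum_k\|g\|_{L^2(k,k+1)} .
\end{equation}

Let $\|w\|_*^2=\sum_k\|w\|_{L^4(k,k+1)}^2$. This dominates $\|w\|_2^2$, and $\|w_0\|_*<\infty$ by \eqref{tail}. Given $\varepsilon\in(0,1)$, choose $\tilde w$ with $\|w_0-\tilde w\|_*<\varepsilon$ such that $e^s\tilde w$ is a step function with compact support. By the observation after \eqref{Kf}, the operator $\tilde K$ built from $\tilde w$ has finite rank. By \eqref{svA} and \eqref{svS}, $\sigma_{6n+1}(K_0-\tilde K)\le C\varepsilon/n$, with $C$ depending only on $\|w_0\|_*$. Therefore $n\sigma_n(K_0)\to0$.

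The rest of the argument is that of \cite[Proposition 3.1]{LLY}. The space $\W^\perp$ is invariant under $K_0$. Let $h$ be the projection of $\rho_0$ onto it, and suppose that $h\ne0$. Let $H$ be the restriction of $K_0$ to the closed span of the vectors $K_0^jh$, $j\ge0$. By \eqref{rankone}, $H+H^*=\langle\cdot,h\rangle h$.

Suppose $Hf=\lambda f$. Then $2\re\lambda\,\|f\|^2=|\langle f,h\rangle|^2$. If $\re\lambda>0$, then $f$ lies in the range of a Riesz projection of $K_0$ and is orthogonal to the range of its adjoint, so $f=0$. Otherwise $f\perp h$ and $H^*f=-\lambda f$. Then $f$ is orthogonal to every $H^jh$, and again $f=0$. Thus $H$ has spectrum $\{0\}$.

Liv\v sic's theorem (see \cite{GK} and \cite[Section 2.1]{LLY}) states that a compact operator with spectrum $\{0\}$, with $H+H^*=\langle\cdot,h\rangle h$ and with cyclic vector $h$, is unitarily equivalent to $f\mapsto\int_x^{l}f$ on $L^2(0,l)$, where $l=\|h\|^2$. The singular values of this operator are $l/((n-\frac12)\pi)$. This contradicts $\sigma_n(H)\le\sigma_n(K_0)=o(1/n)$.
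\end{proof}

For $b\in\R$ let
\[
L_b(t)=\{f\in L^2:\ f\text{ is a constant multiple of }\chi^2(t,\cdot)\text{ on }(b,\infty)\}.
\]

\begin{lemma}\label{lem:unique}
Let $\V\subset L^2$ be a finite-dimensional space, closed under complex conjugation, with $K_0\V=\V$. If $\Sigma\cap(b,\infty)$ is infinite, then $\V\cap L_b(0)=\{0\}$.
\end{lemma}

\begin{proof}
We claim the following: if $f\in\V$ and $K_0f=k\chi^2$ on $(x,\infty)$ for a constant $k$, and if $x'\in\Sigma$ with $x'>x$, then $f=0$ on $(x',\infty)$.

We may take $f$ real. On $(x,\infty)$ the function $Q=(f_1-2k)f_2+f_3^2$ satisfies
\[
Q'=-2f(K_0f-k\chi^2)=0 .
\]
Also $Q(+\infty)=0$, since $f_1=O(e^s)$, $f_2=o(e^{-s})$ and $f_3\to0$. By \eqref{Kf} we have $f_1-2k=B^2f_2-2Bf_3$, so $0=Q=(Bf_2-f_3)^2$ almost everywhere. Near a point where $f_2\neq0$ we thus have $B=f_3/f_2$, and
\[
(f_3/f_2)'=\chi^2f\,(f_3-Bf_2)/f_2^2=0 .
\]
Such a point is not in $\Sigma$. Hence $f_2=0$ on $\Sigma\cap(x,\infty)$. On each component of $(x',\infty)\setminus\Sigma$, the function $f\in K_0\V$ is a multiple of $\chi^2$. Since $f_2$ vanishes at both ends of the component, this multiple is zero. So $f_2\equiv0$ on $(x',\infty)$, which proves the claim.

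Let $n=\dim\V$, and choose $b=x_0<x_1<\dots<x_n$ with $x_1,\dots,x_n\in\Sigma$. The spaces $\V_j=\V\cap L_{x_j}(0)$ increase with $j$. By the claim, the inverse of $K_0|_\V$ maps $\V_j$ into $\V_{j+1}$. If $\V_0\ne\{0\}$, then $\V_j=\V_{j+1}\ne\{0\}$ for some $j<n$. This space contains an eigenvector $f$ of $K_0$ with eigenvalue $\lambda\ne0$. By the claim, $f=0$ on $(x_{j+1},\infty)$. There $f_2=f_3=0$, and also $f_1=0$ by \eqref{Kf}. Substituting $f=\lambda^{-1}K_0f$ into the derivatives of $f_1,f_2,f_3$ gives a homogeneous linear system of ordinary differential equations with locally bounded coefficients. Hence $f_1,f_2,f_3$ vanish on $\R$, and $f=0$. This is a contradiction.
\end{proof}

\subsection{Decay of the energy behind a characteristic}

Define
\[
E_b(t)=\int_{-\infty}^{q(t,b)}w^2\,dx+2u^2(t,q(t,b))=\int_{-\infty}^{q(t,b)}(u^2+u_x^2)\,dx+u^2(t,q(t,b)).
\]

\begin{proposition}\label{prop:decay}
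Let $u_0\in X$ satisfy \eqref{tail}, and let $T=\infty$. If $b<s_*$, then
\[
E_b(t)\to0\quad\text{and}\quad\int_{-\infty}^{q(t,b)}|w|^3\,dx\to0\qquad\text{as }t\to\infty .
\]
\end{proposition}

\begin{proof}
We have $\int_b^\infty\rho\chi^2\,ds=U(t,b)$ and $\int_b^\infty\chi^4\,ds=\frac12e^{-2q(t,b)}$. So $E_b(t)$ is the squared norm of the projection of $\rho$ onto $L_b(t)$.

The equation $f_t=-Af$ restricts to a closed equation in $L^2(b,\infty)$, and $\chi^2$ solves it by \eqref{squares}. Hence $L_b(t)=P(t)L$, where $L=L_b(0)$. By Lemma~\ref{lem:lax}, $L_b(t)^\perp=We^{tK_0^*}L^\perp$, and therefore
\begin{equation}\label{distance}
E_b(t)=\dist\big(\rho_0,e^{tK_0^*}L^\perp\big)^2 .
\end{equation}

Let $r>0$ be such that the line $\re\lambda=r$ misses the spectrum of $K_0^*$. Let $\Pi$ be the Riesz projection of $K_0^*$ for $\re\lambda>r$. It has finite rank. If $g\in\ran\Pi$ is orthogonal to $\Pi L^\perp$, then $\Pi^*g\in L\cap\ran\Pi^*$. Lemma~\ref{lem:unique} gives $\Pi^*g=0$, so $\|g\|^2=\langle\Pi^*g,g\rangle=0$. Thus there is a linear map $R:\ran\Pi\to L^\perp$ with $\Pi R=I$. For $z\in\ran\Pi$,
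\[
\dist\big(z,e^{tK_0^*}L^\perp\big)\le\big\|e^{tK_0^*}Re^{-tK_0^*}z-z\big\|=\big\|e^{tK_0^*}(I-\Pi)Re^{-tK_0^*}z\big\| .
\]
The spectra of $K_0^*$ on $\ker\Pi$ and on $\ran\Pi$ lie strictly on opposite sides of $\re\lambda=r$. So the right side tends to zero.

By Lemma~\ref{lem:complete}, $\rho_0$ is a limit of such vectors $z$ as $r\to0$. Hence $E_b(t)\to0$. The second limit follows because the integral is at most $E_b^{1/2}\|w\|_{L^4}^2$, and $\|w\|_{L^4}$ is bounded by Lemma~\ref{lem:lax}.
\end{proof}

\section{Nonlinear analysis}\label{sec:nonlin}

We now turn the decay of energy into information on the sign of $m_0$, and prove Theorem~\ref{thm:sign}. We then establish stability in case (i) and complete the classification. In Sections~\ref{sec:mono} and \ref{sec:spread} we assume that $u_0\in X$ satisfies \eqref{tail} and that $T=\infty$.

\subsection{A monotone quantity}\label{sec:mono}

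We use a standard comparison principle. Suppose that a locally bounded function $f$ satisfies
\begin{equation}\label{volterra}
f_t(t,s)=k_0(t,s)f(t,s)+\int_c^sk(t,s,r)f(t,r)\,dr+f_0(t,s)
\end{equation}
for $t\ge t_1$ and almost every $s\in(c,c')$, with locally bounded coefficients, $k\ge0$ and $f_0\ge0$. If $f(t_1,\cdot)\ge0$, then $f\ge0$ for $t\ge t_1$. This follows from Gronwall's inequality for the essential supremum of the negative part of $f$.

\begin{lemma}\label{lem:mono}
Let $c<c'<s_*$ and $t_1\ge0$. Suppose that $G(t,c)\ge0$ for all $t\ge t_1$, and that $B(t_1,\cdot)>0$ almost everywhere on $(c,c')$. Then $m_0\ge0$ on $(c,c')$.
\end{lemma}

\begin{proof}
By \eqref{system},
\[
\beta_t=\tfrac12\chi\Big(G(t,c)+\int_c^s(\chi\beta^2)\,\beta\,dr\Big).
\]
This has the form \eqref{volterra}. Hence $\beta\ge0$ and $G\ge0$ on $(c,c')$ for $t\ge t_1$. It follows that $\beta$ is nondecreasing in time, and so $B$ stays positive.

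\smallskip
\emph{Claim.} Let $\ell$ be a limit slope at $s_1\in(c,c')$, and let $s\in[s_1,c')$ be regular. Suppose that $B(t_1,\cdot)\le\ell(t_1)$ almost everywhere on $(s_1,s)$, and that $0<B(t_1,s)<\ell(t_1)$. Then $\inf_{t\ge t_1}\rho(t,s)>0$.
\smallskip

Since $G\ge0$, the limit slope $\ell$ stays positive. Put $d=\ell-B$. Expressing $U(t,s_1)$ and $G(t,s_1)$ through their values at a label $r\in[s_1,s]$, we get
\[
\ell_t=\tfrac12(U\ell^2+G+\mathcal I),\qquad d_t=\tfrac12\big(U(\ell+B)d+\mathcal I\big),
\]
where $U$, $G$, $B$, $d$ are evaluated at $r$ and
\[
\mathcal I(t,r)=\int_{s_1}^rB(\ell^2-B^2)\chi^4\,dr'=\int_{s_1}^rB(\ell+B)\chi^4\,d\;dr' .
\]
The equation for $d$ has the form \eqref{volterra}. Hence $d\ge0$ and $\mathcal I\ge0$, and then $d(t,s)>0$ for all $t\ge t_1$. At the label $s$ consider
\[
\Lambda=\rho\Big(1-\frac B\ell\Big)=\frac{\rho\,d}{\ell}.
\]
By \eqref{squares} we have $2\rho_t/\rho=G/B-UB$. All terms containing $U$ cancel, and
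\begin{equation}\label{Lambda}
2\,\frac{\Lambda_t}{\Lambda}=G\Big(\frac1B-\frac1\ell\Big)+\mathcal I\Big(\frac1d-\frac1\ell\Big)\ge0 .
\end{equation}
Thus $\rho(t,s)\ge\Lambda(t)\ge\Lambda(t_1)>0$, which proves the claim.

By Proposition~\ref{prop:decay}, $\int_c^{c'}\rho^2\,ds\to0$. By Fatou's lemma, the labels $s$ to which the claim applies form a null set. Let
\[
B^*(s)=\lim_{\varepsilon\to0}\ \sup\{B(t_1,r):\ r\text{ regular},\ |r-s|<\varepsilon\}.
\]
This function is upper semicontinuous and dominates $B(t_1,\cdot)$ at regular labels. Each $B^*(s)$ is the value at $t_1$ of a limit slope at $s$. The claim with $s_1=s$ shows that $B(t_1,\cdot)=B^*$ almost everywhere on $(c,c')$.

Suppose that $B^*(x)>B^*(y)$ for some $c<x<y<c'$. Then $B^*$ attains its maximum over $[x,y]$ at some $s_1<y$, and $B^*<B^*(s_1)$ near $y$. The claim then applies to almost every $s$ in a left neighborhood of $y$, which is impossible. So $B^*$ is nondecreasing on $(c,c')$, and Lemma~\ref{lem:transport} gives $m_0\ge0$ there.
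\end{proof}

\subsection{Creation and spreading of positivity}\label{sec:spread}

The first lemma produces the hypotheses of Lemma~\ref{lem:mono}. It adapts the weighted estimate of \cite[Lemma 3.2]{LLY} to momenta that are measures.

\begin{lemma}\label{lem:seed}
Suppose that $m_0\ge\kappa>0$ on $(b_1,b_2)$, and let $c\in(b_1,b_2)$. There are $t_1\ge0$ and $\gamma>0$ such that, for all $t\ge t_1$, we have $G(t,c)\ge\gamma$ and $B(t,\cdot)>0$ on $(c,b_2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transport}, $B(t,\cdot)$ is nondecreasing on $(b_1,b_2)$, and $\chi^2B_s\ge\kappa$ almost everywhere there. Put $x_1=q(t,b_1)\ge b_1$ and
\[
M=\int_{b_1}^c|B|^3\chi^4\,ds,\qquad z=\int_{b_1}^c\chi^4\,ds\le\tfrac12e^{-2x_1}.
\]
For $\lambda>0$, H\"older's inequality gives
\[
\kappa^{2/3}(c-b_1)\le\int_{b_1}^cB_s^{2/3}\chi^{4/3}\,ds\le\Big(\int_{b_1}^c\frac{B_s\,ds}{(\lambda+|B|)^{3/2}}\Big)^{2/3}\Big(\int_{b_1}^c(\lambda+|B|)^3\chi^4\,ds\Big)^{1/3}.
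\]
The first integral on the right is at most $4\lambda^{-1/2}$, and the second is at most $4(\lambda^3z+M)$. Taking $\lambda^3=M/z$ yields $\kappa^2(c-b_1)^3\le128M^{2/3}z^{1/3}$. Hence $M\ge\gamma_1e^{x_1}$, with $\gamma_1>0$ independent of $t$.

Let $\theta(t)=\int_{-\infty}^{q(t,c)}|w|^3\,dx$. Since $c<b_2\le s_*$, Proposition~\ref{prop:decay} gives $\theta\to0$. Clearly $|G(t,b_1)|\le e^{x_1}\theta$.

The part of $(x_1,q(t,c))$ where $w<0$ is an interval $(x_1,x_2)$, possibly empty, on which $e^x|w|$ is nonincreasing. There $|w(x)|\le e^{-(x-x_1)/2}|w(\frac{x+x_1}2)|$. So its contribution to $M$ satisfies
\[
M_-=\int_{x_1}^{x_2}e^x|w|^3\,dx\le2e^{x_1}\theta .
\]
Therefore
\[
G(t,c)=G(t,b_1)+M-2M_-\ge e^{x_1}(\gamma_1-5\theta),
\]
which is at least $\frac12\gamma_1e^{b_1}$ for large $t$. For large $t$ we also have $M>M_-$. Then $B(t,\cdot)$ is positive somewhere in $(b_1,c)$, and hence on $(c,b_2)$.
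\end{proof}

If $u_x$ is discontinuous at the right end of a positive region, $B$ may be negative just beyond it. The second lemma shows that this cannot last.

\begin{lemma}\label{lem:cross}
Let $c<c^*<s_*$. Suppose that, for all $t\ge t_1$, we have $G(t,c)\ge\gamma>0$ and $B(t,\cdot)$ is positive and nondecreasing on $(c,c^*)$. Then there are $t_2\ge t_1$ and $\varepsilon>0$ such that $B(t_2,\cdot)>0$ almost everywhere on $(c,c^*+\varepsilon)$.
\end{lemma}

\begin{proof}
Let $\ell$ be the limit slope at $c^*$ whose initial value is the lower limit of $B(0,s)$ as $s\downarrow c^*$ through regular labels. Solutions of \eqref{riccati} do not cross, so $\ell$ lies below every limit slope obtained from the right of $c^*$. It therefore suffices to show that $\ell(t_2)>0$ for some $t_2\ge t_1$.

Suppose not. Write $U^*=U(t,c^*)$ and $G^*=G(t,c^*)$, and note that $G^*\ge\gamma$. At a zero of $\ell$ we would have $\ell_t=G^*/2>0$. Hence $\ell<0$ for all $t\ge t_1$. The function $y=-1/\ell$ is positive and satisfies
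\[
2y_t=U^*+G^*y^2 .
\]

Put $g_k=\int_c^{c^*}B^k\chi^4\,ds$. Then $U(t,c)=U^*+g_1$ and $G^*=G(t,c)+g_3$. By \eqref{laws},
\begin{equation}\label{g24}
\dot g_2=-U^*g_3+g_1G(t,c)\ge-U^*g_3,\qquad 0\le\dot g_4=g_3\big(G^*+G(t,c)\big)\le2g_3G^* .
\end{equation}
Monotonicity of $B$ gives $\int_c^sB^4\chi^4\,dr\le B(t,s)G(t,s)$. By Fubini's theorem,
\[
\int_c^{c^*}U\beta^4\,ds=U^*g_4+\int_c^{c^*}B\chi^4\Big(\int_c^sB^4\chi^4\,dr\Big)ds\le U^*g_4+\int_c^{c^*}G\rho^2\,ds .
\]
So \eqref{laws} also gives $\dot g_3\ge-\frac12U^*g_4$. Now consider
\[
\Xi=\int_c^{c^*}\rho^2\Big(1-\frac B\ell\Big)^2ds=g_2+2yg_3+y^2g_4 .
\]
The terms containing $U^*$ cancel:
\begin{equation}\label{Xi}
\dot\Xi\ge-U^*g_3-yU^*g_4+(g_3+yg_4)(U^*+G^*y^2)\ge G^*y^3g_4 .
\end{equation}
In particular $\Xi\ge\Xi(t_1)>0$.

By Proposition~\ref{prop:decay}, $g_2\to0$. Since $\sqrt\Xi\le\sqrt{g_2}+y\sqrt{g_4}$, we have $y\sqrt{g_4}\ge\frac12\sqrt\Xi$ for large $t$. Then \eqref{Xi} gives $\dot\Xi\ge\frac18\Xi^{3/2}G^*g_4^{-1/2}$. As $\Xi$ is finite for all time,
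\begin{equation}\label{finite}
\int_{t_1}^\infty G^*g_4^{-1/2}\,dt<\infty .
\end{equation}
On the other hand, $g_3\le\sqrt{g_2g_4}$ and \eqref{g24} give
\[
\frac{d}{dt}\log g_4\le2\sqrt{g_2}\;G^*g_4^{-1/2}.
\]
By \eqref{finite}, $g_4$ is bounded. Since $G^*\ge\gamma$, this contradicts \eqref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Take $c$, $t_1$ and $\gamma$ from Lemma~\ref{lem:seed}. Let $c^*$ be the supremum of those $c'\le s_*$ for which $m_0\ge0$ on $(b_1,c')$. Then $c^*\ge b_2$.

Suppose that $c^*<s_*$. For $t\ge t_1$, the function $B(t,\cdot)$ is nondecreasing on $(c,c^*)$ by Lemma~\ref{lem:transport}. It is positive near $c$, and so on all of $(c,c^*)$. Lemma~\ref{lem:cross} gives $t_2$ and $\varepsilon$, and we may assume that $c^*+\varepsilon<s_*$. Lemma~\ref{lem:mono}, applied from time $t_2$, shows that $m_0\ge0$ on $(c,c^*+\varepsilon)$. This contradicts the definition of $c^*$. The statement for $-m_0$ follows from the symmetry $u\mapsto-u$.
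\end{proof}

\subsection{Global solutions}

We first recall why one-signed momentum gives a global solution. If $m_0\ge0$, then $B(t,\cdot)$ is nondecreasing and tends to zero at $-\infty$. So $w\ge0$, and
\[
u(x)=\int_x^\infty e^{x-y}w(y)\,dy\ge\tfrac12w(x).
\]
Thus $|u_x|\le u\le\|u_0\|_{H^1}$, and $T=\infty$. The next lemma allows negative momentum behind the peak.

\begin{lemma}\label{lem:stable}
There are $\delta_0,C>0$ with the following property. Let $u_0\in X$ with $\delta=\|u_0-\varphi\|_X<\delta_0$. Suppose that $m_0=0$ on $(0,\infty)$, and that $m_0\ge0$ or $m_0\le0$ on $(-\infty,0)$. Then $T=\infty$ and $\|u(t)-\varphi(\cdot-a(t))\|_X\le C\delta$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We may assume that $\delta>0$. By Lemma~\ref{lem:transport}, $B(t,\cdot)$ is constant on $(0,\infty)$. Hence $u=\alpha e^{a-x}$ for $x>a$, where $\alpha(t)=u(t,a(t))$ and $\dot a=\alpha^2$. Put
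\[
\mathcal E=\int_{-\infty}^aw^2\,dx,\qquad \mathcal G=\int_{-\infty}^ae^{x-a}w^3\,dx,\qquad \mathcal F=\int_{-\infty}^ae^{2(x-a)}w^4\,dx .
\]
Then $\mathcal G^2\le\mathcal E\mathcal F$, and $\mathcal E+2\alpha^2=\|u_0\|_{H^1}^2$. By \eqref{laws},
\[
\dot{\mathcal E}=-\alpha\mathcal G,\qquad \dot{\mathcal F}=-2\alpha^2\mathcal F+\mathcal G^2 .
\]
Since $\varphi-\varphi_x=0$ on $(-\infty,0)$, we have $|w_0|\le\delta$ there. Moreover $\mathcal E(0)\le\delta^2$, $\mathcal F(0)\le\delta^4$ and $|\alpha(0)-1|\le\delta$.

Let $\delta_0$ be small. As long as $\mathcal E\le4\delta^2$, we have $|\alpha-1|\le2\delta$ and $\dot{\mathcal F}\le-\mathcal F$. Hence $|\mathcal G|\le2\delta^3e^{-t/2}$ and $\mathcal E\le\delta^2+6\delta^3\le2\delta^2$. By continuity these bounds hold on $[0,T)$.

On $(-\infty,0)$ the function $B(t,\cdot)$ is monotone and tends to zero at $-\infty$. Its left limit at $0$ is a limit slope. So by \eqref{riccati}, $\mu(t)=w(t,a(t)^-)$ satisfies
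\[
\dot\mu=-\alpha^2\mu+\tfrac12\alpha\mu^2+\tfrac12\mathcal G,\qquad |\mu(0)|\le\delta .
\]
The right side points inward at $|\mu|=2\delta$, and therefore $|\mu|\le2\delta$.

Since $e^x|w|$ is nondecreasing on $(-\infty,a)$, we get $|w(x)|\le e|\mu|$ for $a-1<x<a$, and $|w(x)|\le e\sqrt{\mathcal E}$ for $x\le a-1$. So $|w|\le6\delta$ on $(-\infty,a)$.

The remainder $v=u-\alpha\varphi(\cdot-a)$ satisfies $v-v_x=w\mathbf 1_{x<a}$. Hence $\|v\|_{H^1}=\sqrt{\mathcal E}\le2\delta$ and $\|v_x\|_{L^\infty}\le8\delta$. Together with $|\alpha-1|\le2\delta$, this proves the estimate on $[0,T)$. In particular $u_x$ stays bounded, so $T=\infty$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\delta<1$, then $u_0'(0^-)>u_0'(0^+)$. So it is enough to prove (ii) and (iii) under this inequality, which says that $B_0=B(0,\cdot)$ jumps upward at $0$. Away from $0$ the function $B_0$ is continuous, so $\Sigma$ has no isolated points there. In particular, if $m_0\not\equiv0$ on $(0,\infty)$, then $s_*=\sup\Sigma>0$.

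\medskip
{\bf Stability.} Case (i) is Lemma~\ref{lem:stable}.

\medskip
{\bf Instability.} In case (ii) the solution is global because $m_0\ge0$. By \eqref{gronwall}, $u_x(t)$ is continuous away from $a(t)$. Since $\varphi_x$ has a jump of size $2$, the norm in \eqref{depart} is at least $1$ for every $\xi\ne a(t)$. For $\xi=a(t)$ and $\eta>0$, comparison in $L^2(a-\eta,a)$ gives
\[
\|u_x(t)-\varphi_x(\cdot-a(t))\|_{L^\infty}\ge e^{-\eta}-\eta^{-1/2}E_0(t)^{1/2}.
\]
Since $s_*>0$, Proposition~\ref{prop:decay} gives $E_0(t)\to0$. Letting $t\to\infty$ and then $\eta\to0$ proves \eqref{depart}.

\medskip
{\bf Blow-up.} We assume that $T=\infty$ and show that $m_0$ is as in (i) or (ii).

Suppose first that $m_0\not\equiv0$ on $(-\infty,0)$. There $m_0$ is continuous almost everywhere. Near a point of continuity at which it is nonzero, one of $\pm m_0$ is bounded below by a positive constant, and such a point lies below $s_*$. By Theorem~\ref{thm:sign}, $m_0$ has the same sign $\epsilon\in\{\pm1\}$ at all these points, and $\epsilon m_0\ge0$ on $(-\infty,0)$ and on $(-\infty,s_*)$. If $m_0=0$ on $(0,\infty)$, we are in case (i). Otherwise $s_*>0$, and the upward jump of $B_0$ at $0$ forces $\epsilon=1$. If $s_*$ is finite, then $B_0$ is continuous at $s_*$ and constant beyond it. So $m_0\ge0$ on $\R$, which is case (ii).

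Suppose next that $m_0=0$ on $(-\infty,0)$. If also $m_0=0$ on $(0,\infty)$, we are in case (i), so we assume that $s_*>0$. On $(-\infty,0)$ the function $B(t,\cdot)$ is constant, and it is zero because $w$ is bounded. Thus $G(t,0)=0$ for all $t$, and $B_0(0^+)>0$. Let $c^*\le s_*$ be maximal such that $B_0>0$ on $(0,c^*)$. By Lemma~\ref{lem:mono} with $c=0$ and $t_1=0$, $B_0$ is nondecreasing on $(0,c^*)$. If $c^*<s_*$, then $B_0(c^*)\ge B_0(0^+)>0$, and continuity contradicts the maximality of $c^*$. So $c^*=s_*$, and as before $m_0\ge0$ on $\R$. This is case (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The global data in the ball are those with $m_0\ge0$, together with those for which $m_0\le0$ on $(-\infty,0)$ and $m_0=0$ on $(0,\infty)$. Both conditions are closed in $X$. For such a datum, $B_0$ is continuous and nondecreasing on $(0,\infty)$. Add $\varepsilon\eta\,\psi((x-1)/\eta)$ to $u_0$, where $\psi\in C_c^\infty(-1,1)$ is nonzero and $0<\eta<1$. This perturbation has norm $O(\varepsilon)$ in $X$. For fixed $\varepsilon$ and small $\eta$ it destroys the monotonicity of $B_0$ near $1$, so the new datum falls under (iii).

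(b) The datum $\varphi+v_0$ lies in $\Pa$ and has momentum $2\delta_{x=0}+v_0-v_0''$. The continuous function $v_0-v_0''$ is nonzero and satisfies $\int e^x(v_0-v_0'')\,dx=0$, so it changes sign. This excludes (i) and (ii).

(c) One-signed momentum gives a global solution, as recalled above. If $m_0$ takes both signs on sets of positive measure, it has two points of continuity at which its values have opposite signs. Both lie below $s_*$. Theorem~\ref{thm:sign}, applied near the left one, shows that $T<\infty$.
\end{proof}

\end{document}
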